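\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{braket}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}

\newcommand{\vl}{\vec{\lambda}}
\newcommand{\vm}{\vec{\mu}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vr}{\vec{r}}
\newcommand{\vs}{\vec{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PN}{P^{(N)}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\NO}[1]{\mathopen{:}\,#1\,\mathclose{:}}

\title[A short proof of the Kac determinant formula]
{A short proof of the Kac determinant formula for the level $N$
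representation of the Ding--Iohara--Miki algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kac determinant, Ding--Iohara--Miki algebra, screening operator,
Macdonald symmetric function}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ohkubo's formula for the Kac
determinant of the level $N$ representation of the Ding--Iohara--Miki algebra.
It suffices to treat $t=q^{\beta}$ with $\beta$ a large integer.
There, one product of Fourier modes of a screening current gives the zeros of
the determinant, their multiplicities and the symmetry in the weights.
No integration cycles and no relations of the deformed $W$-algebra are needed.
We also identify singular vectors with generalized Macdonald functions
by a short tiling argument.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

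In 1995, Shiraishi, Kubo, Awata and Odake defined the deformed Virasoro
algebra, wrote its singular vectors as integrals of screening currents,
and conjectured a product formula for its Kac determinant \cite{SKAO}.
The deformed $W_N$-algebras were constructed shortly afterwards \cite{AKOS,FF}.
Bouwknegt and Pilch proved the conjecture and extended it to higher rank
\cite{BP1,BP2}.

These algebras reappear in the five-dimensional AGT correspondence through the
Ding--Iohara--Miki (DIM) algebra \cite{DI,Miki}.
Its level $N$ representation is a tensor product of $N$ Fock modules with
weights $u_1,\ldots,u_N$ \cite{FHHSY,FHSSY}, and it carries currents
$X^{(1)}(z),\ldots,X^{(N)}(z)$.
Ordered products of their modes give PBW type vectors $\ket{X_{\vl}}$,
indexed by $N$-tuples of partitions.
The conjecture of \cite{AFHKSY} that these vectors form a basis was settled by
the following main theorem of Ohkubo's paper \cite{O}.

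\medskip
\noindent\textbf{Theorem.}
\begin{align*}
&\det\bigl(\braket{X_{\vl}|X_{\vm}}\bigr)_{\vl,\vm\vdash n}
=\prod_{\vl\vdash n}\prod_{k=1}^N b_{\lambda^{(k)}}(q)\,b'_{\lambda^{(k)}}(t^{-1})\\
&\qquad\times\prod_{\substack{r,s\geq1\\ rs\leq n}}
\Bigl((u_1\cdots u_N)^2\prod_{i<j}(u_i-q^st^{-r}u_j)(u_i-q^{-r}t^su_j)\Bigr)^{\PN(n-rs)}.
\end{align*}

The notation is explained at the end of this section.
The proof in \cite{O} rests on three results from the theory of deformed
$W$-algebras.
The first is the splitting of the currents into a deformed $W_N$ part and a
Heisenberg part \cite{FHSSY}.
The second is the construction of nonzero singular vectors as multiple
integrals of screening currents \cite{AKOS}, which gives the factors with
$j=i+1$.
Fukuda, Ohkubo and Shiraishi later revisited this step and made the integration
cycles precise by means of theta functions \cite[Appendix E]{FOS},
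following \cite{JLMP}.
The third is Weyl group invariance, as in \cite{BP2}, which gives the remaining
factors.
It uses the fact that the Gram matrix depends only on the highest weight,
and hence the quadratic relations among the currents
(see \cite{AKOS,Negut}).

The proof given here needs none of these results.
Both sides of the formula are Laurent polynomials in $q$ and $t$,
so we may take $0<q<1$ and $t=q^\beta$ with an integer $\beta>n$.
Let $S[m]$ be the coefficient of $w^m$ in the oscillator part of a screening
current, and put
\[
Q_{r,s}=S[s-(r-1)\beta]\;S[s-(r-3)\beta]\cdots S[s+(r-1)\beta].
\]
When $u_i=q^st^{-r}u_{i+1}$, each factor is separately an intertwiner.
The product does not kill the vacuum, because a nonzero nonnegative function on
a torus has positive mean.
We then use $Q_{r,s}$ twice.
\begin{itemize}
\item For $s=0$ it exchanges $u_i$ and $u_{i+1}$.
Since $r$ is arbitrary, the Gram matrix is symmetric in $u_1,\ldots,u_N$.
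\item For $s>0$ its image in degree $n$ is a fixed subspace of dimension
$\PN(n-rs)$ on which all $\bra{X_{\vl}}$ vanish.
This gives the zeros with their multiplicities.
\end{itemize}
A degree count and the computation of one coefficient finish the proof.

Several ingredients are borrowed.
The plan of finding linear factors and comparing leading terms is that of
\cite{BP1,BP2,O}, and Lemma \ref{lem:leading} condenses the corresponding
computation in \cite{O}.
The screening current and its operator products come from \cite{SKAO,AKOS,FF};
we omit the zero modes, as in \cite{FOS}.
The link between screening operators and Weyl reflections is well known
(see \cite{FJMOP}).
Integer coupling is a familiar device for lattice vertex operators
(see \cite{NT}) and for Macdonald functions \cite[VI.9]{Mac}, \cite{Cai},
and interpolation from special parameters also occurs in the coset derivation
of the undeformed Kac determinant \cite[Section 7.3.4]{BS}.
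Our contribution is to observe that, at integer coupling, the operators
$Q_{r,s}$ with $s\geq0$ can replace all three results above.

The second result of \cite{O} identifies certain singular vectors with
generalized Macdonald functions.
It is proved there by an induction on $N$ with a long case analysis of
eigenvalues.
We show that the eigenvalue equation asks for a tiling of a fixed diagram by
$N$ Young diagrams, and that the tiling is forced row by row.

Section \ref{sec:kac} contains the definitions and the statement,
and Section \ref{sec:proof} the complete proof.
Singular vectors are treated in Section \ref{sec:sing}.
Appendix \ref{app:mac} records the one fact on Macdonald functions used there.
Appendix \ref{app:dim} matches our normalization with that of \cite{O}.

\subsection*{Notation of partitions}
A partition $\lambda$ has size $|\lambda|$, length $\ell(\lambda)$,
and $m_r(\lambda)$ parts equal to $r$.
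Its Young diagram consists of the boxes $(a,b)$ with $1\leq b\leq\lambda_a$,
where $a$ is the row and $b$ the column.
We set
\[
b_\lambda(q)=\prod_{r\geq1}\prod_{s=1}^{m_r(\lambda)}(1-q^s),\qquad
b'_\lambda(q)=\prod_{r\geq1}\prod_{s=1}^{m_r(\lambda)}(q^s-1).
\]
For $\vl=(\lambda^{(1)},\ldots,\lambda^{(N)})$, the symbol $\vl\vdash n$ means
$\sum_k|\lambda^{(k)}|=n$.
The number of such $N$-tuples is $\PN(n)$.
Deleting $s$ parts equal to $r$ shows that, for each $k$,
\begin{equation}\label{eq:count}
\#\{\vl\vdash n \mid m_r(\lambda^{(k)})\geq s\}=\PN(n-rs).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kac determinant of the level $N$ representation}\label{sec:kac}

Let $q,t\in\mathbb{C}^\times$ and $p=q/t$.
The Fock space is the polynomial ring
\[
\cF=\mathbb{C}[\,y^{(i)}_l\mid 1\leq i\leq N,\ l\geq1\,]
=\bigoplus_{n\geq0}\cF_n,\qquad \deg y^{(i)}_l=l,
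\]
so that $\dim\cF_n=\PN(n)$.
The vacuum $\ket{0}$ is the polynomial $1$, and $\bra{0}$ is evaluation at
$y=0$.
For $l\geq1$ put
\[
\kappa_l=\frac{(1-q^l)(t^{-l}-1)}{l},\qquad
d^{(i)}_l=\kappa_l\frac{\partial}{\partial y^{(i)}_l}.
\]
Normal ordering, denoted by colons, places the $d$'s to the right of the $y$'s.

\begin{definition}\label{def:X}
For $l\geq1$ set
\[
h^{(i)}_l=d^{(i)}_l,\qquad
h^{(i)}_{-l}=y^{(i)}_l+(1-p^{-l})\sum_{j<i}y^{(j)}_l,
\]
and let $V_i(z)=\NO{\exp\bigl(\sum_{l\neq0}h^{(i)}_lz^{-l}\bigr)}$.
For $\vu\in\mathbb{C}^N$ and $1\leq k\leq N$, define
\begin{equation}\label{eq:X}
X^{(k)}(z;\vu)=\sum_{j_1<\cdots<j_k}u_{j_1}\cdots u_{j_k}\,
\NO{V_{j_1}(z)V_{j_2}(pz)\cdots V_{j_k}(p^{k-1}z)}.
\end{equation}
Its coefficient of $z^{-m}$ is denoted by $X^{(k)}_m(\vu)$ and lowers the
degree by $m$.
\end{definition}

These modes generate the algebra $\mathcal{A}(N)$ of \cite{O}
(see Appendix \ref{app:dim}).
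We keep the space $\cF$ fixed and let the operators depend on $\vu$.
The argument $\vu$ is dropped when it is clear.

\begin{definition}
For an $N$-tuple of partitions $\vl$, let
\[
X_{-\vl}=X^{(1)}_{-\lambda^{(1)}_1}X^{(1)}_{-\lambda^{(1)}_2}\cdots
X^{(2)}_{-\lambda^{(2)}_1}X^{(2)}_{-\lambda^{(2)}_2}\cdots
X^{(N)}_{-\lambda^{(N)}_1}X^{(N)}_{-\lambda^{(N)}_2}\cdots .
\]
Let $X_{\vl}$ be the product in the reverse order, with the signs of all modes
changed.
The PBW type vectors are $\ket{X_{\vl}}=X_{-\vl}\ket{0}$ and
$\bra{X_{\vl}}=\bra{0}X_{\vl}$.
The Kac determinant is
\[
\Det_n=\det\bigl(\braket{X_{\vl}|X_{\vm}}\bigr)_{\vl,\vm\vdash n}
\in\mathbb{Q}[q^{\pm1},t^{\pm1},u_1,\ldots,u_N].
\]
\end{definition}

\begin{example}
For $N=2$ and $n=1$, the kets are
\[
(u_1+(1-p^{-1})u_2)\,y^{(1)}_1+u_2\,y^{(2)}_1,\qquad
p\,u_1u_2\,(y^{(1)}_1+y^{(2)}_1),
\]
and the bras are
\[
\bra{0}(u_1d^{(1)}_1+u_2d^{(2)}_1),\qquad
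u_1u_2\bra{0}(d^{(1)}_1+p^{-1}d^{(2)}_1).
\]
Hence $\Det_1=\kappa_1^2(u_1u_2)^2(u_1-pu_2)(u_1-p^{-1}u_2)$.
\end{example}

\begin{theorem}[Ohkubo \cite{O}]\label{thm:kac}
For all $N\geq1$, $n\geq0$, $q,t\in\mathbb{C}^\times$ and $\vu\in\mathbb{C}^N$,
\begin{equation}\label{eq:kac}
\Det_n=C_n\prod_{\substack{r,s\geq1\\ rs\leq n}}
\Bigl((u_1\cdots u_N)^2\prod_{i<j}(u_i-q^st^{-r}u_j)(u_i-q^{-r}t^su_j)\Bigr)^{\PN(n-rs)},
\end{equation}
where
$C_n=\prod_{\vl\vdash n}\prod_{k=1}^Nb_{\lambda^{(k)}}(q)\,b'_{\lambda^{(k)}}(t^{-1})$.
\end{theorem}

The exponent in \eqref{eq:kac} is symmetric in $r$ and $s$.
So, up to nonzero constants, the binomial factors are
$(u_i-q^st^{-r}u_j)^{\PN(n-rs)}$, taken over all ordered pairs $i\neq j$.

\begin{corollary}
Suppose that neither $q$ nor $t$ is a root of unity, that all $u_i$ are
nonzero, and that $u_i\neq q^st^{-r}u_j$ for $i\neq j$ and $r,s\geq1$.
Then the $\ket{X_{\vl}}$ form a basis of $\cF$,
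and the $\bra{X_{\vl}}$ form a basis of its graded dual.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:kac}}\label{sec:proof}

Throughout this section we assume
\begin{equation}\label{eq:special}
0<q<1,\qquad t=q^\beta,\qquad \beta\in\mathbb{Z}_{>0},
\end{equation}
and we prove \eqref{eq:kac} for $n<\beta$.
This is enough.
Indeed, for fixed $n$ and $\vu$, the difference of the two sides is a Laurent
polynomial in $q,t$.
If it has infinitely many zeros $t$ for every $q\in(0,1)$, it is zero.

\subsection{Screening operators}
Fix $i$ with $1\leq i<N$.
Put $\alpha_l=h^{(i+1)}_l-h^{(i)}_l$ for $l\neq0$, and
\[
S(w)=\NO{\exp\Bigl(\sum_{l\neq0}\frac{\alpha_l\,w^{-l}}{1-q^l}\Bigr)}
=\sum_{m\in\mathbb{Z}}S[m]\,w^m .
\]
The operator $S[m]$ raises the degree by $m$ and does not depend on $\vu$.
For $l>0$ we have $\alpha_l=d^{(i+1)}_l-d^{(i)}_l$ and
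$\alpha_{-l}=y^{(i+1)}_l-p^{-l}y^{(i)}_l$. Therefore
\begin{equation}\label{eq:comm}
[h^{(j)}_l,\alpha_{-l}]=\kappa_l(\delta_{j,i+1}-p^{-l}\delta_{j,i}),\qquad
[\alpha_l,h^{(j)}_{-l}]=\kappa_l(p^{-l}\delta_{j,i+1}-\delta_{j,i}).
\end{equation}
The \emph{contraction} of two vertex operators is the scalar series by which
their product differs from their normally ordered product.
It is computed from the rule $e^Ae^B=e^{[A,B]}e^Be^A$ for scalar $[A,B]$.

\begin{lemma}\label{lem:one}
Suppose $u_i=q^mt^{-1}u_{i+1}$ with $m\in\mathbb{Z}$.
Let $\vv$ be obtained from $\vu$ by replacing $(u_i,u_{i+1})$ with
$(tu_i,t^{-1}u_{i+1})$.
Then, for all $k$,
\[
X^{(k)}(z;\vu)\,S[m]=S[m]\,X^{(k)}(z;\vv).
\]
\end{lemma}

\begin{proof}
Put $x=w/z$. By \eqref{eq:comm}, the contractions are
\begin{align*}
V_i(z)S(w)&:\ \frac{1-tx}{1-x}, &
S(w)V_i(z)&:\ \frac{1-(tx)^{-1}}{1-x^{-1}},\\
V_{i+1}(z)S(w)&:\ \frac{1-px}{1-qx}, &
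S(w)V_{i+1}(z)&:\ \frac{1-(px)^{-1}}{1-(qx)^{-1}},
\end{align*}
expanded in $x$ in the left column and in $x^{-1}$ in the right column.
With $\delta(x)=\sum_{l\in\mathbb{Z}}x^l$, they give
\begin{align*}
V_i(z)S(w)-t\,S(w)V_i(z)&=(1-t)\,\delta(x)\,\NO{V_i(z)S(z)},\\
V_{i+1}(z)S(w)-t^{-1}S(w)V_{i+1}(z)
&=(1-t^{-1})\,\delta(qx)\,\NO{V_{i+1}(z)S(z/q)}.
\end{align*}
The two normally ordered products are the same operator $W(z)$, because
$h^{(i)}_l+\alpha_l/(1-q^l)=h^{(i+1)}_l+q^l\alpha_l/(1-q^l)$.
Multiply the two lines by $u_i$ and $u_{i+1}$, add them,
and take the coefficient of $w^m$.
The right side becomes
\[
(1-t)(u_i-q^mt^{-1}u_{i+1})\,z^{-m}W(z)=0.
\]
Thus $(u_iV_i+u_{i+1}V_{i+1})S[m]=S[m](v_iV_i+v_{i+1}V_{i+1})$.

By \eqref{eq:comm}, the operators $V_j(z)$ with $j\neq i,i+1$ and
$\NO{V_i(z)V_{i+1}(pz)}$ have contraction $1$ with $S(w)$, in either order.
So a term of \eqref{eq:X} that contains both or neither of the indices $i,i+1$
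commutes with $S(w)$, and its coefficient is the same for $\vu$ and $\vv$.
The other terms come in pairs, which differ only by replacing $u_iV_i$ with
$u_{i+1}V_{i+1}$ at the same argument.
Their remaining factors have contraction $1$ with $S(w)$,
so the computation above applies to each pair.
\end{proof}

For integers $r,s\geq0$, define
\[
Q^{(i)}_{r,s}=S[m_1]S[m_2]\cdots S[m_r],\qquad m_a=s+\beta(2a-r-1).
\]
This operator raises the degree by $rs$.

\begin{proposition}\label{prop:Q}
Let $Q=Q^{(i)}_{r,s}$.
\begin{enumerate}
\item Suppose $u_i=q^st^{-r}u_{i+1}$, and let $\vv$ be obtained from $\vu$ by
replacing $(u_i,u_{i+1})$ with $(t^ru_i,t^{-r}u_{i+1})$.
Then $X^{(k)}(z;\vu)\,Q=Q\,X^{(k)}(z;\vv)$ for all $k$.
\item $Q\ket{0}\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Move $X^{(k)}$ to the right, one factor at a time.
On reaching $S[m_a]$, the pair of weights is $(t^{a-1}u_i,\,t^{1-a}u_{i+1})$.
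The first entry is $q^st^{2a-r-2}=q^{m_a}t^{-1}$ times the second,
so Lemma \ref{lem:one} applies.

(2) We have $[\alpha_l,\alpha_{-l}]=\kappa_l(1+p^{-l})$ for $l>0$.
With $x=w_b/w_a$, the contraction of $S(w_a)S(w_b)$ is therefore
\[
\exp\Bigl(-\sum_{l>0}(1+p^l)\frac{1-t^l}{1-q^l}\frac{x^l}{l}\Bigr)
=\prod_{j=0}^{\beta-1}(1-q^jx)(1-q^{-j}x).
\]
Write $1-q^{-j}x=-q^{-j}x\,(1-q^jx^{-1})$.
Then the product of the contractions over $1\leq a<b\leq r$ becomes
$c\,\Delta(w)\prod_aw_a^{\beta(2a-r-1)}$, where $c$ is a nonzero constant and
\[
\Delta(w)=\prod_{a\neq b}\ \prod_{j=0}^{\beta-1}(1-q^jw_a/w_b).
\]
Hence $Q\ket{0}$ is the coefficient of $(w_1\cdots w_r)^s$ in
\[
c\,\Delta(w)\exp\Bigl(\sum_{l>0}
\frac{y^{(i+1)}_l-p^{-l}y^{(i)}_l}{1-q^{-l}}\,(w_1^l+\cdots+w_r^l)\Bigr).
\]
Evaluate this polynomial in the $y$'s at $y^{(i)}_l=0$ and
$y^{(i+1)}_l=s(q^{-l}-1)/l$.
The exponential becomes $\prod_a(1-w_a)^s$, whose part of degree $rs$ is
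$\pm(w_1\cdots w_r)^s$.
Since $\Delta$ is homogeneous of degree $0$,
the value is $\pm c$ times the constant term of $\Delta$.
This constant term is the mean of $\Delta$ over the torus $|w_a|=1$.
There $\Delta=\prod_{a<b}\prod_j|1-q^jw_a/w_b|^2$, so the mean is positive.
\end{proof}

\subsection{Symmetry}
The case $s=0$ gives the Weyl group invariance.

\begin{corollary}\label{cor:sym}
Every $\braket{X_{\vl}|X_{\vm}}$ is a symmetric polynomial in $u_1,\ldots,u_N$.
\end{corollary}

\begin{proof}
Let $Q=Q^{(i)}_{r,0}$ and $u_i=t^{-r}u_{i+1}$.
Then $\vv$ is $\vu$ with $u_i$ and $u_{i+1}$ exchanged.
Since $Q$ preserves the degree, we have $Q\ket{0}=\gamma\ket{0}$ and
$\bra{0}Q=\gamma\bra{0}$ with the same scalar $\gamma$,
which is nonzero by Proposition \ref{prop:Q}(2).
For $Y=X_{\vl}X_{-\vm}$, Proposition \ref{prop:Q}(1) gives
\[
\gamma\bra{0}Y(\vu)\ket{0}=\bra{0}Y(\vu)Q\ket{0}
=\bra{0}QY(\vv)\ket{0}=\gamma\bra{0}Y(\vv)\ket{0}.
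\]
So the polynomial $\braket{X_{\vl}|X_{\vm}}$ agrees with its image under
$u_i\leftrightarrow u_{i+1}$ on the infinitely many hyperplanes
$u_i=t^{-r}u_{i+1}$, $r\geq0$.
The two polynomials are therefore equal, and this holds for every $i$.
\end{proof}

\subsection{Degree and prefactor}
Put $M=\sum_{r,s\geq1,\,rs\leq n}\PN(n-rs)$.
By \eqref{eq:count}, $\sum_{\vl\vdash n}\ell(\lambda^{(k)})=M$ for each $k$.

\begin{lemma}\label{lem:leading}
As a polynomial in $\vu$, $\Det_n$ is homogeneous of degree $N(N+1)M$ and is
divisible by $(u_1\cdots u_N)^{2M}$.
Its coefficient of $\prod_{k=1}^N(u_1\cdots u_k)^{2M}$ is $C_n$.
\end{lemma}

\begin{proof}
Each term in the expansion of the determinant involves exactly $2M$ modes of
each current $X^{(k)}$.
This current is homogeneous of degree $k$ in $\vu$,
and $X^{(N)}$ is divisible by $u_1\cdots u_N$.
The first two claims follow.

The lexicographically largest monomial in $X^{(k)}$ is $u_1\cdots u_k$.
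So the required coefficient is the Kac determinant formed with only the term
$(j_1,\ldots,j_k)=(1,\ldots,k)$ of \eqref{eq:X}, taken with coefficient $1$.
Rescaling $z$ in a current multiplies each ket and its bra by inverse scalars.
We may therefore replace $X^{(k)}(z)$ by
\[
L^{(k)}(z)=\NO{V_1(p^{1-k}z)\cdots V_{k-1}(p^{-1}z)V_k(z)}
=A^{(k)}(z)B^{(k)}(z),
\]
where
\begin{align*}
A^{(k)}(z)&=\exp\Bigl(\sum_{l>0}z^l\sum_{j\leq k}y^{(j)}_l\Bigr)
=\sum_{m\geq0}A^{(k)}_mz^m,\\
B^{(k)}(z)&=\exp\Bigl(\sum_{l>0}z^{-l}\sum_{j\leq k}p^{(k-j)l}d^{(j)}_l\Bigr)
=\sum_{m\geq0}B^{(k)}_mz^{-m}.
\end{align*}
Denote the resulting vectors by $\ket{L_{\vl}}$ and $\bra{L_{\vl}}$.
Write $A_{\vl}=\prod_{k,a}A^{(k)}_{\lambda^{(k)}_a}$,
and define $B_{\vl}$, $y_{\vl}$, $d_{\vl}$ in the same way.
We make two unitriangular changes.

First,
\[
L^{(k_1)}(z_1)\cdots L^{(k_\ell)}(z_\ell)\ket{0}
=f\cdot A^{(k_1)}(z_1)\cdots A^{(k_\ell)}(z_\ell)\ket{0},
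\]
where $f$ is a power series in the ratios $z_b/z_a$, $a<b$,
with constant term $1$.
When we extract a coefficient, each nonconstant monomial of $f$ makes the
sequence of lower indices of the $A$'s lexicographically larger.
Sorting the indices that belong to each $k$ into decreasing order can only make
it larger still.
Thus $\ket{L_{\vl}}$ equals $A_{\vl}\ket{0}$ plus a combination of the
$A_{\vm}\ket{0}$ with $\vm$ lexicographically larger than $\vl$.

Second, $A^{(k)}_m$ equals $\sum_{j\leq k}y^{(j)}_m$ plus products of two or
more variables, for $m\geq1$.
Thus $A_{\vl}$ equals $y_{\vl}$ plus monomials that have either more factors,
or equally many factors and a smaller sum of upper indices.

The same two steps, with $z_a^{-1}$ in place of $z_a$, lead from
$\bra{L_{\vl}}$ to $\bra{0}B_{\vl}$ and then to $\bra{0}d_{\vl}$.
We are left with the diagonal matrix $(\bra{0}d_{\vl}\,y_{\vm}\ket{0})$.
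By \eqref{eq:count}, its determinant is
\[
\prod_{\vl\vdash n}\prod_{k,r}\prod_{s=1}^{m_r(\lambda^{(k)})}s\kappa_r
=\prod_{rs\leq n}(s\kappa_r)^{N\PN(n-rs)}
=\prod_{rs\leq n}(s\kappa_s)^{N\PN(n-rs)},
\]
where the last step uses the symmetry of the exponent in $r$ and $s$.
Since $s\kappa_s=(1-q^s)(t^{-s}-1)$, this equals $C_n$,
again by \eqref{eq:count}.
\end{proof}

\subsection{Zeros of the determinant}\label{sec:zeros}
We prove \eqref{eq:kac} for $n<\beta$ by induction on $n$.
The case $n=0$ is trivial, and for $N=1$ Lemma \ref{lem:leading} is already the
whole statement.
Fix $1\leq i<N$ and $r,s\geq1$ with $rs\leq n$.
Put $n'=n-rs$ and $Q=Q^{(i)}_{r,s}$.
Let $H$ be the hyperplane $u_i=q^st^{-r}u_{i+1}$.
For $\vu\in H$, let $\vv$ be as in Proposition \ref{prop:Q}.

\medskip
\noindent\emph{Step 1: $Q$ is injective on $\cF_{n'}$.}
As $\vu$ runs over $H$, the point $\vv$ runs over the hyperplane
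$v_i=q^{s+\beta r}v_{i+1}$.
By induction, $\Det_{n'}(\vv)$ is a nonzero constant times a product of linear
forms $v_j$ and $v_j-q^{s'-\beta r'}v_k$, with $j\neq k$ and $r's'\leq n'$.
Such a form could vanish on this hyperplane only if
\[
s+\beta r=\pm(s'-\beta r').
\]
The plus sign is impossible because $s'-\beta r'<0$.
The minus sign would make $s+s'$ divisible by $\beta$,
whereas $0<s+s'\leq n<\beta$.
So we can choose $\vu\in H$ with $\Det_{n'}(\vv)\neq0$.
Then the functionals $\bra{0}X_{\vm}(\vv)$, $\vm\vdash n'$, span the dual of
$\cF_{n'}$.

Let $f\in\cF_{n'}$ satisfy $Qf=0$.
For $\vm\vdash n'$, the vector $X_{\vm}(\vv)f$ is a multiple of $\ket{0}$, and
\[
Q\,X_{\vm}(\vv)f=X_{\vm}(\vu)\,Qf=0.
\]
Since $Q\ket{0}\neq0$, all these multiples vanish. Hence $f=0$.

\medskip
\noindent\emph{Step 2: $(u_i-q^st^{-r}u_{i+1})^{\PN(n')}$ divides $\Det_n$.}
For every $\vu\in H$, $\vl\vdash n$ and $f\in\cF_{n'}$,
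\[
X_{\vl}(\vu)\,Qf=Q\,X_{\vl}(\vv)f=0,
\]
because $X_{\vl}$ lowers the degree by $n>n'$.
The subspace $Q\cF_{n'}\subset\cF_n$ does not depend on $\vu$,
and it has dimension $\PN(n')$ by Step 1.
Extend a basis of it to a basis of $\cF_n$.
The Gram matrix is the product of two square matrices with entries polynomial
in $\vu$: the values of the bras on this basis, and the coordinates of the kets
in it.
In the first matrix, $\PN(n')$ columns vanish on $H$.
Each of them is divisible by $u_i-q^st^{-r}u_{i+1}$, which proves the claim.

\medskip
\noindent\emph{Step 3: conclusion.}
By Corollary \ref{cor:sym}, $\Det_n$ is divisible by
$(u_j-q^{s-\beta r}u_k)^{\PN(n-rs)}$ for all $j\neq k$ and all $r,s\geq1$ with
$rs\leq n$.
Since $0<s<\beta$, the integer $s-\beta r$ is negative and determines $(r,s)$.
So no two of these linear forms are proportional.
Together with the factor $(u_1\cdots u_N)^{2M}$ from Lemma \ref{lem:leading},
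this shows that the product over $r,s$ in \eqref{eq:kac} divides $\Det_n$.
That product has degree $N(N+1)M$, and its lexicographically leading term is
$\prod_k(u_1\cdots u_k)^{2M}$.
By Lemma \ref{lem:leading}, the quotient is $C_n$.
Theorem \ref{thm:kac} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular vectors and generalized Macdonald functions}\label{sec:sing}

In this section $q$ and $t$ are generic, that is, we work over
$\mathbb{C}(q,t)$.
A nonzero vector is \emph{singular} if it is killed by all $X^{(k)}_m$ with
$m>0$.

We first recall the generalized Macdonald functions of \cite{AFHKSY,O},
in the notation of Appendix \ref{app:mac}.
By Definition \ref{def:X}, $X^{(1)}_0$ equals $\sum_iu_i\eta^{(i)}_0$ plus terms
that transfer degree from some set of variables $y^{(i)}$ to sets with smaller
index.
By Fact \ref{fact:mac}, it is therefore triangular in the basis
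$\prod_iP_{\lambda^{(i)}}[y^{(i)}]$, with diagonal entries
\[
\epsilon_{\vl}=\sum_{i=1}^Nu_i\,e_{\lambda^{(i)}}.
\]
The generalized Macdonald function $\ket{P_{\vl}}$ is the eigenvector with
leading term $\prod_iP_{\lambda^{(i)}}[y^{(i)}]$.
Solving for it requires division only by the differences
$\epsilon_{\vl}-\epsilon_{\vm}$ with $\vm\neq\vl$.
So it is defined at every $\vu$ at which the eigenvalue $\epsilon_{\vl}$ is
simple.

Fix integers $r_k\geq0$ and $s_k\geq1$ for $1\leq k<N$.
Put $r_0=r_N=0$ and $c_i=s_i+\cdots+s_{N-1}$, with $c_N=0$.
We consider nonzero weights with $u_i=q^{s_i}t^{r_{i+1}-r_i}u_{i+1}$.
By homogeneity we may take $u_N=1$, and we set
\begin{equation}\label{eq:uv}
u_i=q^{c_i}t^{-r_i},\qquad v_i=q^{c_i}t^{-r_{i-1}}\qquad(1\leq i\leq N).
\end{equation}

\begin{definition}
Place rectangles with $r_k$ rows and $s_k$ columns side by side,
aligned at the top:
\[
D=\bigcup_{k=1}^{N-1}\{(a,b)\mid 1\leq a\leq r_k,\ c_{k+1}<b\leq c_k\}.
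\]
A \emph{run} is a maximal string of consecutive boxes of $D$ in one row.
Every run starts in some column $c_i+1$.
The runs starting there occupy the rows $r_i<a\leq r_{i-1}$,
and their lengths weakly decrease with $a$.
Let $\theta^{(i)}$ be the partition formed by these lengths,
and put $\Theta_{\vr,\vs}=(\theta^{(1)},\ldots,\theta^{(N)})$.
\end{definition}

For $N=2$ this is $(\emptyset,(s_1^{r_1}))$.
Passing from $N-1$ to $N$ attaches a rectangle on the left of $D$.
The first $r_{N-1}$ rows of the last partition, empty rows included,
are then lengthened by $s_{N-1}$ and become $\theta^{(N)}$.
Its remaining rows become $\theta^{(N-1)}$, and the other partitions are
unchanged.
This is the recursion that defines $\Theta_{\vr,\vs}$ in \cite{O}.

\begin{theorem}\label{thm:sing}
For the weights \eqref{eq:uv}, the following hold.
\begin{enumerate}
\item The number $v_1+\cdots+v_N$ is a simple eigenvalue of $X^{(1)}_0(\vu)$,
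with eigenvector $\ket{P_{\Theta_{\vr,\vs}}}$.
\item The vector $\ket{P_{\Theta_{\vr,\vs}}}$ is singular.
\end{enumerate}
\end{theorem}

The vector $\ket{\chi_{\vr,\vs}}$ of \cite{O} is the image of the vacuum of
weight $\vv$ under a screening integral that intertwines the currents.
It thus has eigenvalue $\sum_iv_i$, and (1) gives Ohkubo's identification
$\ket{\chi_{\vr,\vs}}\propto\ket{P_{\Theta_{\vr,\vs}}}$.

\begin{proof}
(1) Give the box $(a,b)$ the value $(q-1)(t-1)q^{b-1}t^{-a}$.
The total value of a Young diagram $\lambda$ is $e_\lambda-1$.
So the total value of the translate $\lambda^{(i)}+(r_i,c_i)$ is
$u_i(e_{\lambda^{(i)}}-1)$.
The total value of $D$ is
\[
\sum_{k=1}^{N-1}(1-t^{-r_k})(q^{c_k}-q^{c_{k+1}})=\sum_{i=1}^N(v_i-u_i).
\]
The values of distinct boxes are linearly independent over $\mathbb{C}$.
Hence $\epsilon_{\vl}=\sum_iv_i$ if and only if the $N$ translates
$\lambda^{(i)}+(r_i,c_i)$ tile $D$.

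By construction, $\Theta_{\vr,\vs}$ gives such a tiling.
In any tiling, a nonempty row of the $i$-th translate starts at a box
$(a,c_i+1)$ with $a>r_i$.
The box $(a,c_i)$ to its left is not in $D$, since column $c_i$ has height
$r_i$.
So every row of every tile starts where a run starts.
Each run is therefore a single row of a tile,
and its starting column determines which tile.
Thus $\vl=\Theta_{\vr,\vs}$.

(2) Let $n=\sum_kr_ks_k$, and specialize as in \eqref{eq:special} with
$\beta>n$.
By Step 1 of Section \ref{sec:zeros}, the vector
\[
\chi=Q^{(N-1)}_{r_{N-1},s_{N-1}}\cdots Q^{(1)}_{r_1,s_1}\ket{0}\in\cF_n
\]
is nonzero.
For $0\leq k<N$, let
$\vu^{[k]}=(u_1,\ldots,u_k,q^{c_{k+1}},v_{k+2},\ldots,v_N)$,
so that $\vu^{[0]}=\vv$ and $\vu^{[N-1]}=\vu$.
Proposition \ref{prop:Q} gives
\[
X^{(j)}(z;\vu^{[k]})\,Q^{(k)}_{r_k,s_k}
=Q^{(k)}_{r_k,s_k}\,X^{(j)}(z;\vu^{[k-1]})\qquad(1\leq k<N).
\]
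Hence $\chi$ is singular and has eigenvalue $\sum_iv_i$.

By (1), outside the zero set of some nonzero polynomial in $(q,t)$,
the vector $\ket{P_{\Theta_{\vr,\vs}}}$ can be specialized and spans this
eigenspace in $\cF_n$.
At the points \eqref{eq:special} with $\beta>n$ outside that zero set,
it is a multiple of $\chi$.
These points are Zariski dense.
Since the coefficients of $X^{(k)}_m\ket{P_{\Theta_{\vr,\vs}}}$ are rational in
$q$ and $t$, they vanish identically for $m>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Macdonald functions}\label{app:mac}

Let $P_\lambda$ be the Macdonald symmetric function with parameters $q,t$
\cite[Chap.~VI]{Mac}.
We write $P_\lambda[y^{(i)}]$ for the result of substituting
$l\,y^{(i)}_l/(1-t^{-l})$ for the $l$-th power sum.
Up to a power of $p^{1/2}$, this is the function denoted by
$P_\lambda(a^{(i)}_{-n};q,t)$ in \cite{O}.
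The following standard fact is used only in Section \ref{sec:sing}.

\begin{fact}[{\cite[VI.4]{Mac}, \cite[Appendix B]{AKOS}}]\label{fact:mac}
Let $\eta^{(i)}_0$ be the coefficient of $z^0$ in
$\exp\bigl(\sum_{l>0}y^{(i)}_lz^l\bigr)\exp\bigl(\sum_{l>0}d^{(i)}_lz^{-l}\bigr)$.
The $P_\lambda[y^{(i)}]$ form a basis of
$\mathbb{C}(q,t)[y^{(i)}_1,y^{(i)}_2,\ldots]$, and
\[
\eta^{(i)}_0P_\lambda[y^{(i)}]=e_\lambda P_\lambda[y^{(i)}],\qquad
e_\lambda=1+(t-1)\sum_{a\geq1}(q^{\lambda_a}-1)t^{-a}.
\]
\end{fact}

\section{Normalization of the level $N$ representation}\label{app:dim}

In \cite{O}, the level $N$ representation is written in terms of bosons with
\[
[a^{(i)}_l,a^{(j)}_m]=l\,\frac{1-q^{|l|}}{1-t^{|l|}}\,\delta_{l+m,0}\,\delta_{i,j}.
\]
On the Fock module of weight $\vu$, the DIM current $x^+(z)$ acts as
$\sum_i\Lambda_i(z)$, where
\begin{align*}
\Lambda_i(z)&=u_i\prod_{j<i}\varphi^{(j)}(p^{-\frac{j-1}{2}}z)\cdot
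\eta^{(i)}(p^{-\frac{i-1}{2}}z),\\
\eta^{(i)}(z)&=\exp\Bigl(\sum_{l>0}\frac{1-t^{-l}}{l}a^{(i)}_{-l}z^l\Bigr)
\exp\Bigl(-\sum_{l>0}\frac{1-t^{l}}{l}a^{(i)}_{l}z^{-l}\Bigr),\\
\varphi^{(j)}(z)&=\exp\Bigl(\sum_{l>0}\frac{1-t^{-l}}{l}(1-p^{-l})a^{(j)}_{-l}z^l\Bigr).
\end{align*}
The $k$-th current is
$\sum_{j_1<\cdots<j_k}\NO{\Lambda_{j_1}(z)\cdots\Lambda_{j_k}(p^{k-1}z)}$.
For $l>0$, set
\[
y^{(i)}_l=\frac{1-t^{-l}}{l}\,p^{-\frac{(i-1)l}{2}}a^{(i)}_{-l},\qquad
d^{(i)}_l=-\frac{1-t^{l}}{l}\,p^{\frac{(i-1)l}{2}}a^{(i)}_{l}.
\]
Then $[d^{(i)}_l,y^{(j)}_m]=\kappa_l\delta_{l,m}\delta_{i,j}$ and
$\Lambda_i(z)=u_iV_i(z)$.
So the currents, the PBW type vectors and the Gram matrices of
Section \ref{sec:kac} are exactly those of \cite{O}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
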